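\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\lcm}{lcm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The summatory function over a fixed finite field]{Large values of the summatory function of the M\"obius function over a fixed finite field}
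\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We fix a finite field of odd order $q$ and study the summatory function $M_C(X)$ of the M\"obius function of a hyperelliptic curve $C$ of large genus $g$. A random matrix computation of Cha suggests that the largest values of $|M_C(X)|/q^{X/2}$ have order $g^{1/4}$, in analogy with Gonek's conjecture. We prove a lower bound of this order for all but an arbitrarily small proportion of the curves $y^2=h(x)\bar h(x)$, where $h$ is defined over the quadratic extension. For almost all hyperelliptic curves, we prove the lower bound $g^{1/12-\eps}$. These results assume no hypothesis on the zeros. We obtain the linear independence that they require from the zeta function modulo $4$ and from the action of wild inertia at $2$ on its zeros.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu(n)$ be the M\"obius function and let $M(x):=\sum_{n\le x}\mu(n)$. Odlyzko and te Riele \cite{OtR} refuted the inequality $|M(x)|<\sqrt x$ proposed by Mertens, but it is still unknown whether $M(x)/\sqrt x$ is bounded. Ingham \cite{Ing} showed that it is unbounded if the positive ordinates of the zeros of $\zeta(s)$ are linearly independent over $\Q$. A conjecture of Gonek, discussed by Ng in \cite{Ng}, predicts that its largest values have order $(\log\log\log x)^{5/4}$.

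Cha \cite{Cha} carried these questions over to a nonsingular projective curve $C$ of genus $g$ over a finite field $\F_q$ of odd order. Let $M_C(X)$ be the sum of the M\"obius function over the effective divisors of $C$ of degree at most $X$, and put
\[
B^{\pm}(C):=\limsup_{X\to\infty}\frac{\pm M_C(X)}{q^{(X+1)/2}},\qquad B(C):=\max\{B^+(C),B^-(C)\}.
\]
The inverse zeros of the zeta function of $C$ are $\sqrt q\,\ee^{\pm\ii\theta_1},\dots,\sqrt q\,\ee^{\pm\ii\theta_g}$, with angles $\theta_j\in[0,\pi]$.

\begin{definition}
The curve $C$ has the \emph{Linear Independence} property (LI) if $\pi,\theta_1,\dots,\theta_g$ are linearly independent over $\Q$.
\end{definition}

When the zeros are simple, Cha bounds $B(C)$ by an explicit sum $D(C)$ over the zeros, and he shows that $B(C)=D(C)$ under LI. He raises the problem of finding the size of $B(C)$ in a family of curves of large genus over a given field. What he studies in its place is the limit in which the field grows first. There, LI holds for most hyperelliptic curves, by the work of Chavdarov \cite{Chav} and Kowalski \cite{Kow}, and Deligne's equidistribution theorem turns a truncated average of $D(C)$ into a matrix integral. Cha's computation of this integral points to the order $g^{1/4}$, which is the counterpart of the triple logarithm in Gonek's conjecture. For fixed genus and a growing field, Humphries \cite{Hum} proved that the Mertens inequality $B(C)\le1$ fails for most hyperelliptic curves.

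In this paper, we return to the original problem, with $q$ fixed and $g\to\infty$. Neither the theorem of Deligne nor those of Chavdarov and Kowalski apply in this limit. We know of no earlier lower bound for $B(C)$ that tends to infinity and holds for a positive proportion of hyperelliptic curves over a fixed field.

To describe the results, let $\cH_n$ be the set of monic squarefree $f\in\F_q[x]$ of degree $n\in\{2g+1,2g+2\}$, and let $C_f$ be the curve $y^2=f(x)$. \emph{Almost all} means a proportion tending to $1$ as $g\to\infty$. We prove in Theorem~\ref{thm:All} that, for every $\eps>0$,
\begin{equation}\label{eq:IntroAll}
B(C_f)\ge g^{1/12-\eps}\qquad\text{for almost all }f\in\cH_n.
\end{equation}
This is an unconditional analog of Ingham's theorem. Under the Generalized Riemann Hypothesis (GRH) for number fields, the exponent becomes $1/4-\eps$ on average. It becomes $1/4-\eps$ for almost all $f$ under a conjecture on the order of $2$ modulo primes.

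In a second family, we reach the predicted order with no hypothesis and no loss. Let $\cN_g$ be the set of monic $h\in\F_{q^2}[x]$ of degree $g+1$ whose norm $f=h\bar h\in\F_q[x]$ is squarefree. Writing $h=U+\sqrt a\,V$, with $a$ a nonsquare in $\F_q$, we get the family $y^2=U(x)^2-aV(x)^2$. Over $\overline{\F}_q$, this equation gives every hyperelliptic curve of genus $g$. Theorem~\ref{thm:Norm} says that, for every $\eta>0$, there is $c>0$ such that
\begin{equation}\label{eq:IntroNorm}
B(C_{h\bar h})\ge c\,g^{1/4}\qquad\text{for all but a proportion $\eta$ of the }h\in\cN_g,
\end{equation}
once $g$ is large. The same holds for the irreducible $f\in\cH_{2g+2}$, when $g$ avoids a set of density zero.

All these bounds hold for $B^+$ and $B^-$ separately, unless the zeta function vanishes at the central point. Shen \cite[Corollary 1.2]{Shen}, extending work of Koymans, Pagano and Shusterman \cite{KPS}, has shown that this vanishing occurs for a proportion $O(n^{-1/2000})$ of $\cH_n$. So the oscillation in \eqref{eq:IntroAll} takes place in both directions.

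Our substitute for LI is developed in \S\ref{sec:LI}. It implies that, for almost all curves, any $k$ of the angles are linearly independent once $k^2g^{\eps}$ of them are set aside (Corollary~\ref{cor:LI}). As in \cite{KPS} and \cite{Shen}, the method is $2$-adic. Those papers follow one eigenvalue of Frobenius to high precision, whereas we follow nearly all of them modulo $4$. The zeta function modulo $4$ is governed by quadratic symbols between conjugate roots of $f$, which resemble the spins of \cite{FIMR}. A prime factor of $f$ of even degree makes the corresponding zeros wildly ramified at $2$, and this restricts relations of any length among them. The idea of treating the relations as a Galois module is taken from \cite{Kow}. Here an inertia group replaces the global Galois group, which we cannot determine.

In \S\ref{sec:Moments}, which does not depend on \S\ref{sec:LI}, we prove lower bounds for the negative moments of the derivative of the zeta function at its zeros. For $\zeta(s)$, conditional bounds of this kind are due to Heap, Li and Zhao \cite{HLZ}. The two parts are combined in \S\ref{sec:Bounds}.

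Three questions are left open. We do not prove LI itself for almost all curves. The exponent $1/12$ in \eqref{eq:IntroAll} falls short of $1/4$, for a reason explained in Remark~\ref{rmk:Limits}. Finally, we prove no upper bound for $B(C)$, as this would require control of the smallest gaps between zeros.

\section{The oscillation formula and factorization types}\label{sec:Setup}

Implied constants may depend on $q$ and on parameters that have been fixed, and $g$ is always large. The letter $R$ denotes a prime of $\F_q[x]$, that is, a monic irreducible polynomial. For $f\in\cH_n$, let $\chi_f(R)=(\frac fR)$. The numerator $P_f(u)$ of the zeta function of $C_f$ satisfies
\begin{equation}\label{eq:Euler}
(1-u)^{n-2g-1}P_f(u)=\prod_R\bigl(1-\chi_f(R)u^{\deg R}\bigr)^{-1}.
\end{equation}
See \cite{Ros} for this and for quadratic reciprocity. We write
\[
\cZ(z):=P_f(z/\sqrt q)=\prod_{\lambda\in\Lambda}(1-\lambda z),
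\]
where $\Lambda$ consists of the numbers $\ee^{\pm\ii\theta_j}$. We call these the \emph{zeros}, and we identify $\lambda$ with the root $u=1/(\sqrt q\lambda)$ of $P_f$ when this is convenient.

\subsection{A function on a compact group}
The Euler product of the zeta function gives
\begin{equation}\label{eq:Generating}
\sum_{X\ge0}M_{C_f}(X)u^X=\frac{1-qu}{P_f(u)}.
\end{equation}
Suppose that the largest multiplicity of a zero is $m\ge2$. By partial fractions, $M_{C_f}(X)/(X^{m-1}q^{X/2})$ is a nonzero real trigonometric sum in $X$, up to $o(1)$. Hence $B(C_f)=\infty$. If $1\notin\Lambda$, this sum has mean zero, and both $B^\pm(C_f)$ are infinite. We therefore define
\[
B^*(C_f):=\begin{cases}\min\{B^+(C_f),B^-(C_f)\}&\text{if all zeros are simple,}\\ \infty&\text{otherwise.}\end{cases}
\]
Then $B\ge B^*$ always, and $B^\pm\ge B^*$ unless $P_f(q^{-1/2})=0$. All our lower bounds will be proved for $B^*$.

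Suppose now that the zeros are simple, so that $\pm1\notin\Lambda$. Write
\begin{equation}\label{eq:PartialFractions}
\frac1{\cZ(z)}=\sum_{\lambda\in\Lambda}\frac{a_\lambda}{1-\lambda z},\qquad A_\lambda:=(q^{-1/2}-\lambda^{-1})a_\lambda .
\end{equation}
Here $|a_\lambda|=|\cZ'(\bar\lambda)|^{-1}$, $A_{\bar\lambda}=\overline{A_\lambda}$, and $|A_\lambda|\ge\frac25|a_\lambda|$. From \eqref{eq:Generating}, we get
\[
M_{C_f}(X)/q^{(X+1)/2}=\sum_\lambda A_\lambda\lambda^X\qquad(X\ge1).
\]
Cha's bound is $D(C_f)=\sum_\lambda|A_\lambda|$.

Let $\T$ be the compact dual of the discrete group generated by $\Lambda$, with its Haar probability measure, and put $F(z):=\sum_\lambda A_\lambda z(\lambda)$ for $z\in\T$. By Kronecker's theorem, every tail of the sequence of characters $\lambda\mapsto\lambda^X$ is dense in $\T$. It follows that
\begin{equation}\label{eq:Max}
B^\pm(C_f)=\max_{\T}(\pm F),\qquad |A_\lambda|\le B^*(C_f)\quad(\lambda\in\Lambda).
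\end{equation}
The inequality holds because $\mp A_\lambda$ is a Fourier coefficient of the nonnegative function $B^\pm\mp F$, whose mean is $B^\pm$.

\subsection{Factorization types}
The \emph{type} of $f\in\cH_n$ is the list $\tau=(d_1,\dots,d_\omega)$ of the degrees of its prime factors, with $d_1$ the largest. Let $\cH_\tau$ be the set of $f$ of type $\tau$, with the uniform measure. The norms of the members of $\cN_g$ are the $f\in\cH_{2g+2}$ with all $d_i$ even, and each arises from $2^\omega$ polynomials $h$. So in each of our families, $f$ is uniform in $\cH_\tau$ once its type is given.

Fix $0<\delta\le1/200$ and $\alpha\in\{\frac12,1\}$. We call $d\le n$ \emph{admissible} if the largest power of $2$ dividing $d$ is at most $n^\delta$ and
\begin{equation}\label{eq:Order}
\ord_r(2)\ge r^\alpha n^{-\delta}\qquad\text{for all odd }r\mid d.
\end{equation}
A type is \emph{regular} if every $d_i$ is admissible, $\omega\le(\log n)^{3/2}$, and $\gcd(d_i,d_j)\le n^\delta$ for $i\ne j$. For $K\ge1$, it is \emph{$K$-balanced} if $d_1\ge n/K$ and $\sum_iq^{-d_i/2}\le K$.

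The unconditional results use $\alpha=\frac12$. For $\alpha=1$, we use either GRH or the conjecture of Murty and Srinivasan \cite{MS} that
\begin{equation}\label{eq:MS}
\sum_{2<l\le x,\ l\text{ prime}}\frac1{\ord_l(2)}\ll_\eps x^\eps\qquad\text{for every }\eps>0.
\end{equation}

\begin{lemma}\label{lem:Types}
\textup{(a)} Let $\alpha=\frac12$, or let $\alpha=1$ and assume \eqref{eq:MS}. In each of $\cH_n$ and $\cN_g$, the type is almost always regular, and it is $K$-balanced outside a proportion $O(1/K)$. The type $(n)$ is regular for all $n$ outside a set of density zero.

\textup{(b)} Let $\alpha=1$ and assume GRH. Then a proportion at least $n^{-o(1)}$ of $\cH_n$ has a regular, $4$-balanced type.
\end{lemma}

\begin{proof}
We treat orders as Kurlberg and Pomerance do in \cite{KP}. Put $\kappa=\delta/3$, and let $\mathcal L$ be the set of odd primes $l$ with $\ord_l(2)<l^{\alpha-\kappa}$. Let $d^*$ be the product of the prime powers $l^j\,\|\,d$ with $j\ge2$ or $l\in\mathcal L$, and let $\lambda_{\mathrm C}(d)$ be the exponent of $(\mathbb Z/d\mathbb Z)^\times$. The product of a list of integers divided by their least common multiple cannot decrease when we add entries or replace entries by multiples. So, for odd $r\mid d$,
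\[
\ord_r(2)\ge\lcm_{l\mid r}\ord_l(2)\ge\frac{\lambda_{\mathrm C}(d)}d\prod_{l\mid r}\ord_l(2)\ge\frac{\lambda_{\mathrm C}(d)}d\Bigl(\frac r{d^*}\Bigr)^{\alpha-\kappa}.
\]
Thus $d$ is admissible unless $d/\lambda_{\mathrm C}(d)>n^\kappa$ or $d^*>n^\kappa$. By \cite[Theorem 5]{FPS}, if $N$ is large and $\Delta\ge(\log\log N)^3$, then at most $N\exp(-0.69(\Delta\log\Delta)^{1/3})$ integers $d\le N$ have $\lambda_{\mathrm C}(d)\le d\,\ee^{-\Delta}$. Hence the $d\le n$ with $d/\lambda_{\mathrm C}(d)>n^\kappa$ have $\sum1/d=o(1)$.

(a) There are $O(x^{1-\kappa/2})$ members of $\mathcal L$ up to $x$. For $\alpha=\frac12$ this holds because $2^k-1$ has at most $k$ prime factors, and for $\alpha=1$ it follows from \eqref{eq:MS}. So the sum of $m^{\kappa/4-1}$ over the possible values $m$ of $d^*$ converges, and the $d\le n$ with $d^*>n^\kappa$ have $\sum1/d\ll n^{-\kappa^2/4}\log n$. Therefore
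\begin{equation}\label{eq:Inadmissible}
\sum_{d\le n\text{ not admissible}}1/d=o(1).
\end{equation}
Applying this with $\delta/2$ on dyadic intervals proves the claim about the type $(n)$.

The set $\cH_n$ contains at least $2/3$ of the monic polynomials of degree $n$. A monic $h$ of degree $g+1$ lies in $\cN_g$ unless it has a square factor or is divisible by a prime $R$ of $\F_q[x]$. This excludes a proportion at most $q^{-2}+\sum_{d\ge1}q^{-d}<2/3$. So, in both families, the expected number of $i$ with $d_i=d$ is $O(1/d)$, and the expected number of $i\ne j$ with $(d_i,d_j)=(d,d')$ is $O(1/dd')$.

It follows that $\omega$ has mean $O(\log n)$, and that the number of $i\ne j$ with $\gcd(d_i,d_j)>n^\delta$ has mean $O(n^{-\delta}\log^2n)$. Also, $\sum q^{-d_i/2}$ has mean $O(1)$, and the sum of the $d_i$ less than $n/K$ has mean $O(n/K)$. Markov's inequality and \eqref{eq:Inadmissible} finish the proof of (a).

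(b) Under GRH, the set $\mathcal L$ has density zero in the primes \cite{EM}. Hence $\sum_{d\le N}\log d^*=o(N\log n)$, and only $o(N)$ integers up to $N$ are not admissible, uniformly for $N\le n$. Let $y_dq^d$ be the number of primes of degree $d$. Form a random set $\mathcal D$ by choosing each admissible $d\le n/10$ independently with probability $y_d/(1+y_d)$. With probability at least $1/2$, its sum $s$ is at most $n/2$, it has at most $(\log n)^{3/2}-2$ members, and their pairwise greatest common divisors are at most $n^\delta$.

For such a set, the type $\mathcal D\cup\{d,n-s-d\}$ is regular for all but $o(n)$ of the $d\in[n/8,n/5]$, by the divisor bound. It has distinct parts and is $4$-balanced. The number of $f$ with these types is
\[
\gg\frac{q^n}n\prod_{d\le n/10\text{ admissible}}(1+y_d)=q^nn^{-o(1)}.\qedhere
\]
\end{proof}

\section{Linear independence over a fixed finite field}\label{sec:LI}

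In this section, $\tau$ is a regular type and $f=f_1\cdots f_\omega\in\cH_\tau$, where $f_i$ is a prime of degree $d_i$. All estimates are uniform in $\tau$. We often use the fact that only $n^{o(1)}$ integers divide one of the $d_i$.

\subsection{The zeta function modulo 4}
Let $\beta_i$ be a root of $f_i$, and let $\chi_i$ be the quadratic character of $\F_{q^{d_i}}$. For a nonzero class $k$ modulo $d_i$, define the \emph{spin} $\sigma_i(k)\in\{0,1\}$ by
\[
(-1)^{\sigma_i(k)}=\chi_i\bigl(\beta_i^{q^k}-\beta_i\bigr).
\]
The next congruence refines the familiar one modulo $2$, for which see \cite[Proposition 2.4]{CDF}.

\begin{proposition}\label{prop:Mod4}
There are $\sigma_i(0)\in\{0,1\}$, depending on $f$, and a polynomial $\Delta\in\mathbb Z[u]$, congruent to a power of $1-u$ modulo $2$, such that
\begin{equation}\label{eq:Mod4}
\Delta(u)P_f(u)\equiv\prod_{i=1}^\omega\bigl(1-u^{d_i}+2S_i(u)\bigr)\pmod4,\qquad S_i(u):=\sum_{k=1}^{d_i}\sigma_i(k)u^k.
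\end{equation}
\end{proposition}

\begin{proof}
We have $(1-t)/(1+t)\equiv1+2\sum_{j\ge1}t^j\pmod4$. So the right side of \eqref{eq:Euler} is congruent to
\begin{equation}\label{eq:Nk}
\frac{\prod_i(1-u^{d_i})}{1-qu}\Bigl(1+2\sum_{k\ge1}N_ku^k\Bigr),
\end{equation}
where $N_k$ counts the $R$ with $\deg R\mid k$ and $\chi_f(R)=-1$. Put $G_k=(x^{q^k}-x)/\prod_{d_j\mid k}f_j$ and $\kappa=n(q-1)/2$. By quadratic reciprocity,
\[
(-1)^{N_k}=\Bigl(\frac f{G_k}\Bigr)=(-1)^{\kappa\deg G_k}\prod_i\chi_i(G_k(\beta_i)).
\]
Now $\deg G_k=q^k-\sum_{d_j\mid k}d_j$, and
\[
G_k(\beta_i)\prod_{j\ne i,\ d_j\mid k}f_j(\beta_i)=\begin{cases}\beta_i^{q^k}-\beta_i&\text{if }d_i\nmid k,\\-1/f_i'(\beta_i)&\text{if }d_i\mid k.\end{cases}
\]
Thus each $j$ with $d_j\mid k$ contributes a sign that does not depend on $k$. Calling it $(-1)^{\sigma_j(0)}$, we get $N_k\equiv\kappa+\sum_i\sigma_i(k)\pmod2$. Substituting in \eqref{eq:Nk} gives \eqref{eq:Mod4}, with $\Delta=(1-(q+2\kappa)u)(1-u)^{n-2g-1}$.
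\end{proof}

Let $\mathcal K$ be the completion of the maximal unramified extension of $\Q_2$, with ring of integers $\cO$ and valuation $v(2)=1$. Embed $\overline{\Q}$ in $\overline{\mathcal K}$. The roots $u$ of $P_f$ are units. Let $\Lambda_\zeta$ be the \emph{cluster} of those with residue $\zeta\in\overline{\F}_2^\times$. Complex conjugation is $u\mapsto1/(qu)$, so it exchanges $\Lambda_\zeta$ and $\Lambda_{\zeta^{-1}}$. Write $d_i=Q_im_i$, with $Q_i$ a power of $2$ and $m_i$ odd. By \eqref{eq:Mod4}, the size of $\Lambda_\zeta$, with multiplicity, is at most the sum of the $Q_i$ for which $\zeta^{d_i}=1$. Equality holds if $\zeta\neq1$.

Put $e(\zeta):=[\F_2(\zeta+\zeta^{-1}):\F_2]$. If $\zeta$ has order $r$ dividing some $d_i$, then \eqref{eq:Order} gives
\begin{equation}\label{eq:e}
e(\zeta)\ge\tfrac12\ord_r(2)\ge\tfrac12r^\alpha n^{-\delta}.
\end{equation}
We call $\zeta$ \emph{good} if $e(\zeta)\ge n^\delta$ and $\zeta^{d_i}=1$ for exactly one $i$. A zero is \emph{bad} if its residue is not good. The residue of a bad zero has order at most $4n^{4\delta}$, so
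\begin{equation}\label{eq:Bad}
\#\{\text{bad zeros, with multiplicity}\}\le n^{5\delta+o(1)}.
\end{equation}

For a good $\zeta$, let $i$ be its index, write $Q=Q_i$, and define
\[
\nu(\zeta):=\sum_{Q\mid k}\sigma_i(k)\zeta^k,\qquad
c(\zeta):=\sum_k\sigma_i(k)\zeta^k,\qquad
b(\zeta):=\frac Q2+\sum_{k\text{ odd}}\sigma_i(k)\zeta^k.
\]
Here $k$ runs modulo $d_i$, and $b$ is defined only when $Q\ge2$. These are elements of $\overline{\F}_2$, and we use the same letters for lifts to $\cO$. Let $[\zeta]\in\cO$ be the root of unity of odd order that lifts $\zeta$.

\begin{lemma}\label{lem:Local}
Let $\zeta$ be good, and let $H_\zeta\in\cO[x]$ be the monic polynomial of degree $Q$ whose roots are $u/[\zeta]-1$ for $u\in\Lambda_\zeta$. Then $H_\zeta\equiv x^Q\pmod2$, and
\[
H_\zeta(-1)\equiv-1+2\nu(\zeta),\quad H_\zeta(0)\equiv2c(\zeta),\quad H_\zeta'(0)\equiv2b(\zeta)\pmod4,
\]
the last when $Q\ge2$.
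\end{lemma}

\begin{proof}
Put $t=1+x$ and $u=[\zeta]t$. By \eqref{eq:Mod4}, the polynomials $H_\zeta$ and $1-t^{d_i}+2S_i([\zeta]t)$ differ by a unit of $(\cO/4)[[x]]$. Let $s(t)$ be the remainder of $S_i([\zeta]t)$ on division by $t^Q-1$. The unit $U=(t^{d_i}-1)/(t^Q-1)$ is congruent to the odd number $m_i$ modulo $t^Q-1$. So $S_i([\zeta]t)\equiv sU+(t^Q-1)U_1\pmod2$ for some $U_1$, and
\[
1-t^{d_i}+2S_i([\zeta]t)\equiv(t^Q-1+2s(t))(2U_1-U)\pmod4.
\]
Uniqueness in the Weierstrass preparation theorem gives $H_\zeta\equiv t^Q-1+2s(t)\pmod4$. The lemma follows.
\end{proof}

\subsection{Distribution of the spins}
Since $\beta_i^{q^{d_i-k}}-\beta_i$ is conjugate to $\beta_i-\beta_i^{q^k}$, we have $(-1)^{\sigma_i(-k)}=\chi_i(-1)(-1)^{\sigma_i(k)}$ for $k\ne0$. If $d_i$ is even, then $\chi_i(-1)=1$, and Euler's criterion gives $\sigma_i(d_i/2)\equiv(q^{d_i/2}+1)/2\pmod 2$. So the spins of $f_i$ are determined by the \emph{spin vector} $(\sigma_i(k))_{1\le k<d_i/2}$, which we regard as a vector over $\F_2$.

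\begin{lemma}\label{lem:Weil}
The spin vector of a uniformly random prime of degree $d$ lies in a given affine subspace of codimension $\rho$ with probability at most $8\cdot2^{-3\rho/5}$.
\end{lemma}

\begin{proof}
Let $I$ be a nonempty set of indices with largest member $k_1$. The polynomial $G=\prod_{k\in I}(x^{q^k}-x)$ has at most $\frac32q^{k_1}$ distinct roots, and those of degree $k_1$ are simple. By Weil's bound, the sum of the quadratic character of $G(\beta)$ over $\beta\in\F_{q^d}$ is at most $\frac32q^{k_1+d/2}$ in absolute value. At most $\frac32q^{d/2}$ elements lie in proper subfields. Hence the mean of $(-1)^{\sum_{k\in I}\sigma(k)}$ is at most $6q^{k_1-d/2}$ in absolute value.

Put $j=\lceil2\rho/5\rceil$. The linear forms that are constant on the subspace and do not involve the last $j$ coordinates form a space of dimension at least $\rho-j$. Averaging over these forms, we bound the probability by $2^{j-\rho}+6\cdot3^{-j}\le8\cdot2^{-3\rho/5}$.
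\end{proof}

The factors $f_i$ that carry a good $\zeta$ have degrees that occur only once in $\tau$, so they are independent and uniform. Revealing them one at a time, we see that their spin vectors jointly lie in a given affine subspace of codimension $\rho$ with probability at most
\begin{equation}\label{eq:Joint}
8^\omega2^{-3\rho/5}.
\end{equation}

Let $\Pi$ be the set of \emph{pairs} $\{\zeta,\zeta^{-1}\}$ with $\zeta$ good. We name a pair by either of its members. Squaring is a permutation $\varphi$ of $\Pi$, and the orbit of $\zeta$ has length $e(\zeta)$. Each $\psi\in\{\nu,b,c\}$ satisfies $\psi(\zeta^2)=\psi(\zeta)^2$. Moreover $\psi(\zeta^{-1})-\psi(\zeta)$ lies in $\F_2$, and it is zero when $Q\ge2$. For $S\subset\Pi$, put
\[
\wt(S):=\sum_{\zeta\in S}\frac1{e(\zeta)},
\]
and call $S$ \emph{light} if $\wt(S)\le(\log n)^{-2}$.

\begin{proposition}\label{prop:Generic}
Almost all $f\in\cH_\tau$ have the following two properties.
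\begin{enumerate}
\item[(G1)] If $\psi\in\{\nu,b,c\}$ is defined on a nonempty light set $S\subset\Pi$, then $\sum_{\zeta\in S}\psi(\zeta)\notin\F_4$.
\item[(G2)] Among the pairs of any given order with $Q\ge2$, at most five have the same value of $\iota:=b^Q/c^{Q-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal E$ be the $\F_2$-space of functions $\Pi\to\overline{\F}_2$ that commute with squaring. When we deal with $b$, we keep only the pairs with $Q\ge2$. By Galois theory, an $\F_2$-basis of $\mathcal E$ is also an $\overline{\F}_2$-basis of the space of all functions on $\Pi$.

Each $\psi$ is the sum of a fixed function, a term coming from the $\sigma_i(0)$, and an element of $\mathcal E$ that depends linearly on the spin vectors. This linear map is onto $\mathcal E$. Indeed, for odd $m$, the functions $\zeta^k+\zeta^{-k}$ with $1\le k<m/2$ are linearly independent on the $(m-1)/2$ pairs of nontrivial $m$th roots of unity. The spins with $Q\mid k$ supply all these functions to $\nu$ and $c$, and those with $k\equiv\pm1\pmod Q$ supply them to $b$. The former spins do not affect $b$, so the linear part of $(b,c)$ is onto $\mathcal E\times\mathcal E$.

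We prove (G1). Let $\rho(S)$ be the dimension of the $\F_2$-span of the indicator functions of the sets $\varphi^jS$. An element of $\mathcal E$ with sum zero on $S$ has sum zero on every $\varphi^jS$. So summation over $S$ has rank at least $\rho(S)$ on $\mathcal E$. By \eqref{eq:Joint}, the event $\sum_S\psi\in\F_4$ has probability at most $4\cdot8^\omega2^{-3\rho(S)/5}$. This event is the same for $S$ and $\varphi S$.

We now count the nonempty light sets with $\rho(S)=\rho$, up to the action of $\varphi$. Choose a base point $\zeta$ in each orbit, and let $\mathcal W$ be the set of all the $\varphi^j\zeta$ with $0\le j<2\rho$. Along each orbit, the indicator function of $S$ satisfies a linear recurrence of order $\rho$. Two such sequences are equal if their first $2\rho$ terms agree, since their difference satisfies a recurrence of order $2\rho$. Hence $S\cap\mathcal W$ is nonempty and determines $S$.

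On the other hand, the mean of $\#(\varphi^jS\cap\mathcal W)$ over $j$ is at most $2\rho\wt(S)\le2\rho/\log^2n$. It follows that $\rho\ge\frac12\log^2n$, and that there are at most $n^{2\rho/\log^2n}$ sets up to $\varphi$. So (G1) fails with probability
\[
\ll8^\omega\sum_{\rho\ge\frac12\log^2n}\ee^{2\rho/\log n}\,2^{-3\rho/5}=o(1).
\]

Single pairs are light, so (G1) implies that $b$ and $c$ never vanish. We turn to (G2). Suppose that six pairs of order $r$ share the value $\iota_0$. Let $e$ be the length of their orbits, and let $e/j$ be the degree of $\iota_0$ over $\F_2$. An orbit contains at most $j$ pairs with this value. So we can choose $s=\lceil6/j\rceil$ of them in distinct orbits.

There are at most $n^6$ choices for these pairs, $2^{e/j}$ for $\iota_0$, $2^{se}$ for the values of $c$ on them, and two for $\sigma_i(0)$. These choices determine the values of $b$, and so they confine the spin vector to an affine subspace of codimension $2se$. Since $1/j\le s/6$, Lemma~\ref{lem:Weil} bounds the probability by
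\[
16n^6\,2^{e/j+se-6se/5}\le16n^6\,2^{-e/30}.
\]
As $e\ge n^\delta$, the sum over $r$ and $j$ is $o(1)$.
\end{proof}

\subsection{Relations among the zeros}
Let $\mathcal V$ be the space of $\Q$-valued functions $w$ on the set of distinct zeros with $w(\bar\lambda)=-w(\lambda)$. A \emph{relation} is a $w\in\mathcal V$ such that $\prod\lambda^{Nw(\lambda)}=1$ for some positive integer $N$ that clears the denominators. The powers of $\sqrt q$ cancel in this product, so we may replace each $\lambda$ by the corresponding root $u$ of $P_f$. The inertia group $\mathcal G=\operatorname{Gal}(\overline{\mathcal K}/\mathcal K)$ permutes these roots and preserves each cluster. The relations form a $\mathcal G$-stable subspace $\mathcal R\subset\mathcal V$.

For a zero $\lambda$ with good residue $\zeta$, put $e(\lambda)=e(\zeta)$. We define the weight of a set of such zeros, and light sets, as before.

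\begin{theorem}\label{thm:Structure}
For almost all $f\in\cH_\tau$, there is a partition $\Lambda=\Lambda_0\sqcup\Lambda_1$, stable under complex conjugation, with the following properties.
\begin{enumerate}
\item[(a)] The part $\Lambda_0$ has at most $n^{6\delta}$ members, with multiplicity. The part $\Lambda_1$ is a union of good clusters, and its members are simple zeros.
\item[(b)] Every relation is constant on each cluster in $\Lambda_1$.
\item[(c)] Every light subset of $\Lambda_1^+:=\{\lambda\in\Lambda_1:\operatorname{Im}\lambda>0\}$ is multiplicatively independent.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (G1) and (G2). We write $X\sim Y$ if $v(X/Y-1)>0$.

The first step is to describe the action of $\mathcal G$ on a good cluster. By Lemma~\ref{lem:Local}, the polynomial $H_\zeta$ is Eisenstein. So its roots $x$ are distinct and conjugate, and $x^Q\sim2c$. Let $Q\ge2$. The differences $y$ between the other roots and $x$ are the roots of $H_\zeta(x+y)/y$. This polynomial in $y$ is monic of degree $Q-1$, its other coefficients are divisible by $2$, and its constant term is $H_\zeta'(x)\sim2b$. Therefore
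\begin{equation}\label{eq:xy}
y^{Q-1}\sim2b,\qquad v(y)=\frac1{Q-1},\qquad (y/x)^{Q(Q-1)}\sim2\iota.
\end{equation}
The value group of $\mathcal K(x)$ is $\frac1Q\mathbb Z$. So $\mathcal K(x,y)/\mathcal K(x)$ is totally and tamely ramified of degree $Q-1$, and it is cyclic because the residue field is algebraically closed. Thus $\mathcal G$ is doubly transitive on $\Lambda_\zeta$, and the stabilizer of a point acts through a cyclic group. The representation $V_\zeta$ of $\mathcal G$ on the functions $\Lambda_\zeta\to\Q$ with sum zero is then nontrivial and absolutely irreducible.

The second step is to compare two clusters with $V_\zeta\cong V_{\zeta'}$. They have the same $Q$ and isomorphic permutation representations. The stabilizer of a root $x$ of $H_\zeta$ acts on both clusters through the same cyclic group, and a generator has the same number of fixed points in each. So this stabilizer fixes a root $x'$ of $H_{\zeta'}$, and $x\mapsto x'$ extends to an equivariant bijection between the clusters.

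Both $x$ and $x'$ are uniformizers of $\mathcal K(x)$, so $x'=xU(x)$ with $U$ a polynomial over $\cO$ and $U(x)$ a unit. Suppose that an element of $\mathcal G$ sends $x$ to $x+y\ne x$ and $x'$ to $x'+y'$. Then $1+y'/x'=(1+y/x)U(x+y)/U(x)$, and the last quotient is $1$ modulo $y$. Hence
\begin{equation}\label{eq:Compare}
y'/x'\sim y/x.
\end{equation}
By \eqref{eq:xy}, we get $\iota(\zeta')=\iota(\zeta)$. So (G2) shows that, for any $V$, the set $S_V$ of pairs with $V_\zeta\cong V$ has at most $n^{o(1)}$ members. In particular, it is light.

Let $\mathcal V_{\mathrm{bad}}\subset\mathcal V$ consist of the functions supported on bad zeros. Then
\[
\mathcal V\cong\mathcal V_{\mathrm{bad}}\oplus\bigoplus_{\zeta\in\Pi}(\Q\oplus V_\zeta),
\]
where $V_\zeta=0$ if $Q=1$. We define $\Lambda_0$ to consist of the bad zeros and of the good clusters with $Q\ge2$ for which $V_\zeta$ occurs in $\mathcal V_{\mathrm{bad}}$. Each constituent $V$ of $\mathcal V_{\mathrm{bad}}$ accounts for at most $n^{o(1)}\dim V$ zeros in such clusters. So (a) follows from \eqref{eq:Bad}.

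The third step is the proof of (b). Suppose that a relation is not constant on $\Lambda_\zeta\subset\Lambda_1$. Then $\mathcal R$ contains a copy of $V=V_\zeta$. Identify the clusters $\Lambda_{\zeta'}$, for $\zeta'\in S_V$, by the bijections above. By Schur's lemma, the embedding of $V$ in $\mathcal V$ is, after scaling, multiplication by an integer $n_{\zeta'}$ into each $V_{\zeta'}$. We may suppose that these integers have no common factor.

Apply the embedding to the difference of the indicator functions of two points. Write the corresponding roots of $H_{\zeta'}$ as $x_{\zeta'}$ and $x_{\zeta'}+y_{\zeta'}$. We find that
\[
\xi:=\prod_{\zeta'\in S_V}\Bigl(1+\frac{y_{\zeta'}}{1+x_{\zeta'}}\Bigr)^{n_{\zeta'}}
\]
is a root of unity, since the conjugate clusters contribute the same product again. Let $S\ne\emptyset$ be the set on which $n_{\zeta'}$ is odd. Then $\xi-1=\sum_Sy_{\zeta'}$, up to terms of valuation greater than $1/(Q-1)$. Also, $v(\xi-1)$ is one of $\infty,1,\frac12,\frac14,\dots$.

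If $Q=2$, it follows that $\xi=\pm1$, and \eqref{eq:xy} gives $\sum_Sb\in\F_2$. If $Q>2$, it follows that $v(\sum_Sy_{\zeta'})>1/(Q-1)$. By \eqref{eq:Compare}, we then have $v(\sum_Sx_{\zeta'})>1/Q$, and taking $Q$th powers gives $\sum_Sc=0$. Both conclusions contradict (G1).

The last step is the proof of (c). A dependence in a light subset of $\Lambda_1^+$ gives a nonzero relation $w$ supported on this subset and its conjugate. We scale $w$ so that its values are integers with no common factor. By (b), it takes a single value $w_\zeta$ on each good cluster. The set $S$ of pairs with $w_\zeta$ odd is nonempty and light.

The product of the roots $u\in\Lambda_\zeta$ is $H_\zeta(-1)$ times a root of unity. By Lemma~\ref{lem:Local},
\[
N:=\prod_{\zeta\in\Pi}\bigl(-H_\zeta(-1)\bigr)^{w_\zeta}=1+2z,\qquad z\in\cO,\quad z\equiv\sum_S\nu\pmod2.
\]
The relation says that $N^2q^t$ is a root of unity for some integer $t$. It lies in $1+2\cO$, so it is $\pm1$. Hence $z^2+z=(N^2-1)/4$ is rational, and the residue of $z$ lies in $\F_4$. This contradicts (G1).
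\end{proof}

\begin{corollary}\label{cor:LI}
Let $\eps>0$. Almost all curves in each of the families $\cH_n$ and $\cN_g$ have the following properties.
\begin{enumerate}
\item[(a)] For every $k\ge1$, one can remove at most $k^2g^\eps$ of the angles $\theta_1,\dots,\theta_g$ so that any $k$ of the others, together with $\pi$, are linearly independent over $\Q$.
\item[(b)] The angles span a $\Q$-space of dimension at least $\frac14\sum_{2\mid d_i}d_i-g^\eps$. In $\cN_g$, this is at least $g/2-g^\eps$.
\end{enumerate}
\end{corollary}

\begin{proof}
Use Lemma~\ref{lem:Types} and Theorem~\ref{thm:Structure} with $\alpha=\frac12$ and $\delta$ small. For (a), remove $\Lambda_0$ and the zeros with $e(\lambda)<k\log^2n$. By \eqref{eq:e}, there are at most $k^2n^{3\delta+o(1)}$ of the latter. For (b), two conjugate clusters in $\Lambda_1$ with $Q\ge2$ contain $2Q$ zeros and impose $Q-1\ge Q/2$ independent conditions on $\mathcal R$.
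\end{proof}

\section{Negative moments of the derivative at the zeros}\label{sec:Moments}

In this section, $K$ and $p\in[1,\frac43]$ are fixed, $\tau$ is any $K$-balanced type, and $f$ is uniform in $\cH_\tau$. Put $r_0=\ee^{-1/g}$ and $J=[\pi/4,3\pi/4]$. We first show that $1/\cZ$ is large on average on the circle of radius $r_0$, even after a small set is removed.

\begin{theorem}\label{thm:Integral}
For every $\eta>0$, there is $c=c(q,K,p,\eta)>0$ such that, for large $g$, the following holds with probability at least $1-\eta$. For every set $E$ of measure at most $g^{-9/10}$,
\[
\int_{J\setminus E}|\cZ(r_0\ee^{\ii\theta})|^{-p}\dd\theta\ge c\,g^{p^2/4}.
\]
\end{theorem}

The proof uses an inequality of the kind introduced by Soundararajan \cite{Sou}, truncated exponentials as in \cite{Har} and \cite{RS}, and the second moment argument for multiplicative chaos. See \cite{SW} and \cite{AOR} for related work on $\zeta(s)$.

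\subsection{Reduction to independent signs}
Let $\xi_R=\chi_f(R)$ for $R\nmid f$. For $R\mid f$, let the $\xi_R$ be auxiliary independent uniform signs. Write $\E$ for the resulting expectation, and $\E_0$ for the expectation when all the $\xi_R$ are independent uniform signs. The \emph{length} of a polynomial in the $\xi_R$ is the largest value of $\sum\deg R$ over its monomials, with multiplicity.

\begin{lemma}\label{lem:Transfer}
If $G$ has length at most $d_1/4$, then $\E G=\E_0G+O(q^{-d_1/5}\E_0|G|)$.
\end{lemma}

\begin{proof}
Expand $G$ in the monomials $\xi_m=\prod_{R\mid m}\xi_R$, with $m$ monic and squarefree. There are $O(q^{d_1/4})$ of them, and each coefficient is at most $\E_0|G|$ in absolute value. Let $m\ne1$, and condition on $f/f_1$. If $m$ has a factor in common with $f/f_1$, then $\xi_m$ has mean zero. Otherwise $\xi_m=\pm(\frac{f_1}m)$, where $f_1$ is uniform among all but at most $K$ of the primes of degree $d_1$. Weil's bound for sums of a nonprincipal character over primes shows that the mean is $O(d_1q^{-d_1/2})$.
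\end{proof}

Put $T_k=-\sum_\lambda\lambda^k$. We take logarithms in \eqref{eq:Euler} and separate the primes, their squares and their higher powers. Since $\sum q^{-d_i/2}\le K$, we obtain
\begin{equation}\label{eq:Traces}
T_k=kq^{-k/2}\sum_{\deg R=k}\xi_R+\mathbf 1_{2\mid k}+\epsilon_k,\qquad\sum_{k\ge1}\frac{|\epsilon_k|}k\ll K.
\end{equation}

\begin{lemma}\label{lem:Majorant}
Let $1\le L\le g$ be an integer and put $c_k=(1-k/L)\ee^{-k/L}$. Then
\[
\log|\cZ(r_0\ee^{\ii\theta})|\le\sum_{k\le L}\frac{c_kT_k\cos k\theta}k+\frac{2g}L.
\]
\end{lemma}

\begin{proof}
Let $s=\ee^{-1/L}$ and $w=s\ee^{\ii\phi}$. Comparing power series, we have
\[
\log(1-w)=-\sum_{k\le L}\Bigl(1-\frac kL\Bigr)\frac{w^k}k-\frac1L\,\frac w{1-w}+\frac1L\int_0^1\frac{(tw)^{L+1}}{(1-tw)^2}\frac{\mathrm dt}t.
\]
The function $|1-t\ee^{\ii\phi}|^2/t$ decreases on $(0,1]$. So the absolute value of the integral is at most
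\[
\frac{s^{L+1}}{L|1-w|^2}\le\frac{1-s^2}{2|1-w|^2}=\operatorname{Re}\frac w{1-w}+\frac12.
\]
The same monotonicity gives $\log|1-r_0\ee^{\ii\phi}|\le\log|1-w|+1/(2L)$. Hence $\log|1-r_0\ee^{\ii\phi}|\le-\sum_{k\le L}c_k\cos(k\phi)/k+1/L$. Now sum over the zeros.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Integral}}
Let $k_0$ and the even integer $\ell$ be large constants, to be chosen in terms of $\eta$. Put $L=\lfloor d_1/(80\ell)\rfloor$, so that $L\asymp g$, and define
\[
Y(\theta):=\sum_{k_0<\deg R\le L}v_R(\theta)\xi_R,\qquad v_R(\theta):=-p\,c_{\deg R}\,q^{-\deg R/2}\cos(\theta\deg R).
\]
For $\theta\in J$, the sum of $c_k\cos(k\theta)/k$ over even $k\le L$ is bounded, by partial summation. So \eqref{eq:Traces} and Lemma~\ref{lem:Majorant} give
\begin{equation}\label{eq:ZY}
|\cZ(r_0\ee^{\ii\theta})|^{-p}\gg\ee^{Y(\theta)}\qquad(\theta\in J).
\end{equation}

We next replace $\ee^Y$ by a polynomial. For $j\ge0$, let $Y_j$ be the part of $Y$ with $2^{-j-1}L<\deg R\le2^{-j}L$. In each such range, $\sum v_R^2\le2$. Put $\ell_j=\ell+2j$ and
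\[
E_j:=\sum_{i<\ell_j}\frac{(Y_j/2)^i}{i!},\qquad U_j:=\Bigl(\frac{10Y_j}{\ell_j}\Bigr)^{\ell_j},\qquad W:=\Bigl(1-\sum_jU_j\Bigr)\prod_jE_j^2.
\]
If some $|Y_j|\ge\ell_j/10$, then $W\le0$. Otherwise, Taylor's formula gives $0\le E_j\le\ee^{Y_j/2}$ for all $j$. In both cases,
\begin{equation}\label{eq:WY}
W(\theta)\le\ee^{Y(\theta)}.
\end{equation}
The length of $W$ is at most $\sum_j3\ell_j2^{-j}L\le10\ell L$. So Lemma~\ref{lem:Transfer} applies to $W(\theta)$ and to $W(\theta)W(\theta')$.

To compute their means under $\E_0$, consider the probability measure whose density is proportional to $\ee^{Y(\theta)}$, or to $\ee^{Y(\theta)+Y(\theta')}$. Under either measure the signs are independent, and the mean of $Y_j(\theta)$ is at most $4$ in absolute value. By Hoeffding's inequality, $\|Y_j\|_t\ll\sqrt t$ for $t\ge1$, and $\|\ee^{|Y_j|}\|_{16}\ll1$, with absolute constants. Since
\[
|E_j\ee^{-Y_j/2}-1|\le\ee^{|Y_j|}|Y_j|^{\ell_j}/\ell_j!,
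\]
both $\|E_j\ee^{-Y_j/2}-1\|_8$ and $\|U_j\|_8$ are at most $2^{-\ell_j}$ when $\ell$ is large. By independence, the first four moments of $\prod_jE_j^2\ee^{-Y_j}$ are $1+O(2^{-\ell})$. Hence $\|W\ee^{-Y}-1\|_2\ll2^{-\ell/2}$, and therefore
\begin{equation}\label{eq:WMoments}
\begin{split}
\E_0W(\theta)&=(1+O(2^{-\ell/2}))\,\E_0\ee^{Y(\theta)},\\
\E_0W(\theta)W(\theta')&=(1+O(2^{-\ell/2}))\,\E_0\ee^{Y(\theta)+Y(\theta')}.
\end{split}
\end{equation}
The constants here and in the next paragraph are independent of $k_0$ and $\ell$.

Put $\Sigma(\phi)=\sum_{k_0<k\le L}c_k^2\cos(k\phi)/k$. For $0<|\phi|\le\pi$, partial summation gives $\Sigma(\phi)\ll1/(k_0|\phi|)$ and $\Sigma(\phi)\le\log^+(1/(k_0|\phi|))+O(1)$. By the prime polynomial theorem,
\[
\sum_Rv_R(\theta)v_R(\theta')=\frac{p^2}2\bigl(\Sigma(\theta-\theta')+\Sigma(\theta+\theta')\bigr)+O(q^{-k_0/2}).
\]
Let $\Xi=\exp(p^2\Sigma(0)/4)$. As $\log\cosh t=t^2/2+O(t^4)$, we find for $\theta,\theta'\in J$ that
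\[
\E_0\ee^{Y(\theta)}=(1+O(k_0^{-1}))\,\Xi,\qquad
\E_0\ee^{Y(\theta)+Y(\theta')}=(1+O(k_0^{-1}))\,\Xi^2\ee^{p^2\Sigma(\theta-\theta')/2}.
\]
Because $p^2/2\le8/9<1$, the mean of the last exponential over $J^2$ is $1+O(k_0^{-1}\log k_0)$.

Now fix $k_0$ and $\ell$ large enough. Then $\Xi\asymp g^{p^2/4}$, and $\E_0W(\theta)^2\ll\Xi^4$. So the errors from Lemma~\ref{lem:Transfer} tend to zero. By \eqref{eq:WMoments} and the inequalities of Chebyshev and Markov, we have
\[
\int_JW\dd\theta\ge\tfrac12\Xi\qquad\text{and}\qquad\int_JW^2\dd\theta\ll\Xi^4
\]
with probability at least $1-\eta$. The second bound gives $\int_{J\cap E}|W|\ll g^{-9/20}\Xi^2$. This is $o(\Xi)$, since $\Xi\ll g^{4/9}$. The theorem now follows from \eqref{eq:ZY} and \eqref{eq:WY}.\qed

\subsection{From the circle to the zeros}
The Poisson kernel
\[
\mathcal P(\phi):=\frac1{1-r_0\ee^{\ii\phi}}-\frac1{1-r_0^{-1}\ee^{\ii\phi}}
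\]
is positive, has mean $1$, and is $O(g/(1+g^2\phi^2))$ for $|\phi|\le\pi$. Also, $|\cZ(r_0^{-1}\ee^{\ii\theta})|=\ee^2|\cZ(r_0\ee^{\ii\theta})|$. When the zeros are simple, \eqref{eq:PartialFractions} therefore gives
\begin{equation}\label{eq:Poisson}
\frac{1-\ee^{-2}}{|\cZ(r_0\ee^{\ii\theta})|}\le\sum_\lambda|a_\lambda|\,\mathcal P(\theta+\arg\lambda).
\end{equation}

\begin{corollary}\label{cor:Moments}
Let $\eps>0$. For almost all $f\in\cH_\tau$, either there is a multiple zero or
\[
\sum_\lambda|\cZ'(\bar\lambda)|^{-p}\ge g^{(1-p/2)^2-\eps}.
\]
\end{corollary}

\begin{proof}
We may assume that $\eps<1$. We claim that, for almost all $f$, every arc of length $1/g$ contains $O(g^\eps)$ zeros. Let $\Phi$ be the Fej\'er kernel of order $N=\lceil g^{1-\eps}\rceil$. By \eqref{eq:Traces},
\[
\sum_\lambda\Phi(\theta+\arg\lambda)=O(g)+\sum_{\deg R<N}u_R\xi_R,\qquad\sum u_R^2\ll N^2,
\]
with coefficients $u_R$ that do not depend on $f$. By Lemma~\ref{lem:Transfer}, the moment of order $2\lceil1/\eps\rceil$ shows that the last sum exceeds $g$ with probability $O(g^{-2})$. We have $\Phi\ge0$, and $\Phi\gg N$ on $[-1/g,1/g]$. A union bound over $O(g)$ values of $\theta$ proves the claim.

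It follows that $\sum_\lambda\mathcal P(\theta+\arg\lambda)\ll g^{1+\eps}$ for all $\theta$. By \eqref{eq:Poisson} and H\"older's inequality,
\[
\int_J|\cZ(r_0\ee^{\ii\theta})|^{-p}\dd\theta\ll g^{(1+\eps)(p-1)}\sum_\lambda|a_\lambda|^p.
\]
We finish by applying Theorem~\ref{thm:Integral}, in which $\eta$ is arbitrary.
\end{proof}

\section{Lower bounds for the summatory function}\label{sec:Bounds}

\subsection{Curves whose branch points have even degree}

\begin{theorem}\label{thm:Norm}
Fix an odd prime power $q$. For every $\eta>0$, there is $c>0$ such that, for all large $g$,
\[
B^*(C_{h\bar h})\ge c\,g^{1/4}
\]
for all but a proportion $\eta$ of the $h\in\cN_g$. The same bound holds for all but a proportion $\eta$ of the irreducible $f\in\cH_{2g+2}$, for all large $g$ outside a fixed set of density zero.
\end{theorem}

\begin{proof}
Take $\alpha=\frac12$ and $\delta=1/200$. By Lemma~\ref{lem:Types}, it is enough to treat a regular, $K$-balanced type with all $d_i$ even. We may assume that the zeros are simple, and that the conclusions of Theorem~\ref{thm:Structure} and of Theorem~\ref{thm:Integral}, with $p=1$, hold.

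Every cluster in $\Lambda_1$ has even size. Choose one of each two conjugate clusters, and divide it into couples $\{\lambda,\lambda'\}$. Given a couple and a real number $\phi$, assign the value $\ee^{\ii\phi}$ to $\lambda$ and $\bar\lambda'$, the value $\ee^{-\ii\phi}$ to $\bar\lambda$ and $\lambda'$, and the value $1$ to every other zero. By Theorem~\ref{thm:Structure}(b), this assignment respects all multiplicative relations among the zeros. So it defines a point of $\T$.

Multiply any $z\in\T$ by such points, choosing the best $\phi$ for each couple. Then \eqref{eq:Max} gives
\[
B^\pm\ge\pm\sum_{\lambda\in\Lambda_0}A_\lambda z(\lambda)+2\sum_{\{\lambda,\lambda'\}}\bigl|A_\lambda z(\lambda)+A_{\bar\lambda'}z(\bar\lambda')\bigr|.
\]
We integrate over $z$. The first sum has mean zero. Each absolute value has mean at least $\max(|A_\lambda|,|A_{\lambda'}|)$, since $\lambda\ne\bar\lambda'$. Therefore
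\begin{equation}\label{eq:Half}
B^*\ge\frac12\sum_{\lambda\in\Lambda_1}|A_\lambda|.
\end{equation}

Let $E$ be the set of $\theta$ within $n^{6\delta}/g$ of $-\arg\lambda$ for some $\lambda\in\Lambda_0$. Its measure is at most $2n^{12\delta}/g\le g^{-9/10}$. For $\lambda\in\Lambda_0$, the integral of $\mathcal P(\theta+\arg\lambda)$ over $J\setminus E$ is $O(n^{-6\delta})$. Integrating \eqref{eq:Poisson} over $J\setminus E$, we obtain
\[
g^{1/4}\ll\sum_{\lambda\in\Lambda_1}|a_\lambda|+\max_\lambda|a_\lambda|\ll B^*,
\]
by Theorem~\ref{thm:Integral}, \eqref{eq:Half} and \eqref{eq:Max}.
\end{proof}

\subsection{The family of all hyperelliptic curves}
A prime factor of odd degree gives clusters of size one, and then only Theorem~\ref{thm:Structure}(c) is available. We exploit it with a truncated Riesz product.

\begin{proposition}\label{prop:Sidon}
Put $p=2/(1+\alpha)$. Suppose that $f$ has a regular type and simple zeros, and that the conclusion of Theorem~\ref{thm:Structure} holds. Then
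\[
\Bigl(\sum_\lambda|A_\lambda|^p\Bigr)^{1/p}\le n^{9\delta}B^*(C_f).
\]
\end{proposition}

\begin{proof}
Replacing $F$ by $-F$ if necessary, we may assume that $B^*=\max F$. Let $F_1$ be the part of $F$ coming from $\Lambda_1$. By \eqref{eq:Max}, we have $F_1\le2n^{6\delta}B^*$. Let $\mathcal A$ be the $\ell^p$ norm of $(A_\lambda)_{\lambda\in\Lambda_1^+}$. For $\lambda\in\Lambda_1^+$, put
\[
t_\lambda:=n^{-2\delta}\bigl(|A_\lambda|/\mathcal A\bigr)^{p-1}\le1,\qquad z_\lambda:=A_\lambda z(\lambda)/|A_\lambda|.
\]
At most $rn^\delta$ zeros in $\Lambda_1$ have a residue of order $r$. So \eqref{eq:e} gives $\sum e(\lambda)^{-1/\alpha}\le n^{3\delta+o(1)}$. Let $w_0=\frac13(\log n)^{-2}$. By H\"older's inequality,
\begin{equation}\label{eq:Budget}
\sum_{\lambda\in\Lambda_1^+}\frac{t_\lambda^2}{e(\lambda)}\le n^{-4\delta}\Bigl(\sum_{\lambda\in\Lambda_1^+}e(\lambda)^{-1/\alpha}\Bigr)^\alpha\le\frac{w_0}4.
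\end{equation}

For $I\subset\Lambda_1^+$, write $t_I$ and $z_I$ for the products over $I$. Define
\[
\Psi(z):=\sum_{\wt(I)\le w_0}t_Iz_I,\qquad\Theta:=\prod_{\lambda\in\Lambda_1^+}(1+t_\lambda^2).
\]
If $I$ and $I'$ occur in $\Psi$ and $\lambda\in\Lambda_1^+$, then $I\cup I'\cup\{\lambda\}$ is light, since $1/e(\lambda)\le w_0/2$. It is therefore multiplicatively independent. By orthogonality,
\[
\int_\T|\Psi|^2\le\Theta,\qquad\int_\T z_\lambda|\Psi|^2=t_\lambda\sum_{\substack{\lambda\notin I\\ \wt(I\cup\{\lambda\})\le w_0}}t_I^2.
\]
Choose a random subset $I$ of $\Lambda_1^+\setminus\{\lambda\}$ with probability proportional to $t_I^2$. By \eqref{eq:Budget} and Markov's inequality, its weight is at most $w_0/2$ with probability at least $1/2$. So the last sum is at least $\Theta/4$. Hence
\[
2n^{6\delta}B^*\,\Theta\ge\int_\T F_1|\Psi|^2\ge\frac\Theta2\sum_{\lambda\in\Lambda_1^+}t_\lambda|A_\lambda|=\frac\Theta2\,n^{-2\delta}\mathcal A.
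\]
Thus $\mathcal A\le4n^{8\delta}B^*$. The conjugate zeros have the same norm, and $\Lambda_0$ adds at most $n^{6\delta}B^*$.
\end{proof}

\begin{theorem}\label{thm:All}
Fix an odd prime power $q$ and $\eps>0$, and let $n\in\{2g+1,2g+2\}$.
\begin{enumerate}
\item[(a)] Almost all $f\in\cH_n$ satisfy $B^*(C_f)\ge g^{1/12-\eps}$.
\item[(b)] If \eqref{eq:MS} holds, then almost all $f\in\cH_n$ satisfy $B^*(C_f)\ge g^{1/4-\eps}$.
\item[(c)] If GRH holds, then the average of $\min\{B^*(C_f),g^{1/4}\}$ over $\cH_n$ is at least $g^{1/4-\eps}$ for large $g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\delta$ small in terms of $\eps$. For a regular, $K$-balanced type, Theorem~\ref{thm:Structure}, Corollary~\ref{cor:Moments} and Proposition~\ref{prop:Sidon} show that almost all $f\in\cH_\tau$ satisfy
\[
B^*(C_f)\ge g^{(2-p)^2/(4p)-\eps/2},
\]
uniformly in $\tau$. For $\alpha=\frac12$ we have $p=\frac43$, and $(2-p)^2/(4p)=\frac1{12}$. For $\alpha=1$ we have $p=1$, and the value is $\frac14$. Parts (a) and (b) follow from Lemma~\ref{lem:Types}(a), since $K$ is arbitrary. Part (c) follows from Lemma~\ref{lem:Types}(b).
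\end{proof}

\begin{remark}\label{rmk:Limits}
Under \eqref{eq:MS}, Proposition~\ref{prop:Sidon} shows that almost every curve either has a multiple zero or satisfies
\[
g^{-\eps}D(C_f)\le B^\pm(C_f)\le D(C_f).
\]
So Cha's formula $B=D$ holds up to a factor $g^\eps$ without LI. For the family $\cN_g$, the same is true unconditionally, by \eqref{eq:Half} and \eqref{eq:Max} with $\delta$ small. The loss in Theorem~\ref{thm:All}(a) comes only from the prime factors of $f$ of odd degree $d$. For these, the congruence modulo $4$ places the symbols $\nu(\zeta)$ in a field of degree $\ord_d(2)$ over $\F_2$, so it can certify the independence of at most that many of the corresponding zeros at a time. The unconditional lower bound available to us for almost all $d$ is $\ord_d(2)\ge d^{1/2-o(1)}$, while the expected size is $d^{1-o(1)}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AOR} L.-P. Arguin, F. Ouimet, and M. Radziwi\l\l, \emph{Moments of the Riemann zeta function on short intervals of the critical line}, Ann. Probab. \textbf{49} (2021), 3106--3141.

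\bibitem{Cha} B. Cha, \emph{The summatory function of the M\"obius function in function fields}, Acta Arith. \textbf{179} (2017), 375--395.

\bibitem{Chav} N. Chavdarov, \emph{The generic irreducibility of the numerator of the zeta function in a family of curves with large monodromy}, Duke Math. J. \textbf{87} (1997), 151--180.

\bibitem{CDF} E. Costa, R. Donepudi, R. Fernando, V. Karemaker, C. Springer, and M. West, \emph{Restrictions on Weil polynomials of Jacobians of hyperelliptic curves}, arXiv:2002.02067.

\bibitem{EM} P. Erd\H os and M. R. Murty, \emph{On the order of $a \pmod p$}, Number theory (Ottawa, 1996), CRM Proc. Lecture Notes, vol. 19, Amer. Math. Soc., 1999, 87--97.

\bibitem{FIMR} J. B. Friedlander, H. Iwaniec, B. Mazur, and K. Rubin, \emph{The spin of prime ideals}, Invent. Math. \textbf{193} (2013), 697--749.

\bibitem{FPS} J. B. Friedlander, C. Pomerance, and I. E. Shparlinski, \emph{Period of the power generator and small values of Carmichael's function}, Math. Comp. \textbf{70} (2001), 1591--1605.

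\bibitem{Har} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{HLZ} W. Heap, J. Li, and J. Zhao, \emph{Lower bounds for discrete negative moments of the Riemann zeta function}, Algebra Number Theory \textbf{16} (2022), 1589--1625.

\bibitem{Hum} P. Humphries, \emph{On the Mertens conjecture for function fields}, Int. J. Number Theory \textbf{10} (2014), 341--361.

\bibitem{Ing} A. E. Ingham, \emph{On two conjectures in the theory of numbers}, Amer. J. Math. \textbf{64} (1942), 313--319.

\bibitem{Kow} E. Kowalski, \emph{The large sieve, monodromy, and zeta functions of algebraic curves. II. Independence of the zeros}, Int. Math. Res. Not. IMRN (2008), Art. ID rnn091.

\bibitem{KPS} P. Koymans, C. Pagano, and M. Shusterman, \emph{Chowla's non-vanishing conjecture over $\F_q(T)$}, arXiv:2609.11855.

\bibitem{KP} P. Kurlberg and C. Pomerance, \emph{On the periods of the linear congruential and power generators}, Acta Arith. \textbf{119} (2005), 149--169.

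\bibitem{MS} M. R. Murty and S. Srinivasan, \emph{Some remarks on Artin's conjecture}, Canad. Math. Bull. \textbf{30} (1987), 80--85.

\bibitem{Ng} N. Ng, \emph{The distribution of the summatory function of the M\"obius function}, Proc. London Math. Soc. (3) \textbf{89} (2004), 361--389.

\bibitem{OtR} A. M. Odlyzko and H. J. J. te Riele, \emph{Disproof of the Mertens conjecture}, J. Reine Angew. Math. \textbf{357} (1985), 138--160.

\bibitem{RS} M. Radziwi\l\l\ and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem{Ros} M. Rosen, \emph{Number theory in function fields}, Graduate Texts in Mathematics, vol. 210, Springer, 2002.

\bibitem{SW} E. Saksman and C. Webb, \emph{The Riemann zeta function and Gaussian multiplicative chaos: statistics on the critical line}, Ann. Probab. \textbf{48} (2020), 2680--2754.

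\bibitem{Shen} J. Shen, \emph{Chowla's nonvanishing conjecture over global function fields of odd characteristic}, arXiv:2612.34089.

\bibitem{Sou} K. Soundararajan, \emph{Moments of the Riemann zeta function}, Ann. of Math. (2) \textbf{170} (2009), 981--993.

\end{thebibliography}

\end{document}
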